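\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Msym}{\mathbb{M}^{d\times d}_{\rm sym}}
\newcommand{\Mdev}{\mathbb{M}^{d\times d}_{\rm dev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{{\rm dev}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Perfectly plastic solids with dilute random voids]
{Effective yield stress of perfectly plastic solids with random voids: the dilute regime}
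\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the loss of strength caused by a small density $f$ of randomly placed voids in a perfectly plastic von Mises solid. In plane strain the effective yield stress drops by an amount of order $f^{2/3}$, as predicted by second-order homogenization theory. In three dimensions the drop is of order $f\sqrt{\log(1/f)}$ under pure shear, and of order $f$ in every other deviatoric direction. The upper and lower bounds match up to constants. They hold for every stationary ergodic distribution of voids whose correlation functions obey Poisson-type bounds. The proof is based on admissible two-scale stresses, a quantitative principle of maximum plastic work, and a multiscale superposition of explicit stress correctors.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how much strength a perfectly plastic solid loses when a few voids are scattered in it at random. We describe the effective material by its admissible two-scale stresses, as is done for periodic composites in \cite{FG14} and for composite plates in \cite{BDV}. We consider a von Mises matrix in dimension $d\in\{2,3\}$, with yield stress normalized to one. It is perforated by unit balls, whose centres form a stationary point process of small intensity $f$. For a mean normal stress $p$ and a unit deviatoric matrix $N$, let $s^{hom}(p,N)$ be the supremum of the numbers $s$ such that the porous material can carry the macroscopic stress $pI+sN$. The problem is to identify the order of
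\[
1-s^{hom}(p,N)\qquad\text{as } f\to0 .
\]

In linear theories the first correction to an effective coefficient is proportional to $f$; see \cite{DG} for a recent account. Gurson's criterion \cite{Gurson} and the variational bounds of Hashin--Shtrikman type \cite{PC91} give a linear correction in perfect plasticity as well. However, plastic flow can localize on bands which run from void to void. For periodic arrays in the plane this leads to a correction of order $f^{1/2}$, as observed by Drucker \cite{Drucker}; see also \cite{IWPP}. For random voids in plane strain, the second-order estimates of Ponte Casta\~neda \cite{PC02} predict the order $f^{2/3}$. These estimates are approximations and not bounds. Numerical limit analysis supports a non-analytic dependence on the porosity \cite{PP}. We are not aware of a proof of the exponent $2/3$, nor of matching bounds for random voids in three dimensions.

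The planar scalar problem, that is, antiplane shear, is better understood, because the coarea formula reduces it to a problem of shortest paths. This point of view, and the exponent $2/3$ for that problem, go back to \cite{RF,RH} and were developed in \cite{Willot}. Two-sided bounds for the corresponding Poisson model of first-passage percolation are proved in \cite{BGT}, which is the closest rigorous work known to us. In plane strain and in three dimensions no such reduction is available. A lower bound on the strength then requires an equilibrated stress field that satisfies the yield condition everywhere, also near the arbitrarily large clusters of voids that a random medium contains.

As for qualitative homogenization, periodic perfectly plastic composites are treated in \cite{FG14,FG26} and plates in \cite{BDV,BVZ}. Random media are considered in \cite{Sab} in the static case, and in \cite{HS} for evolutions with hardening.

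Our main result, Theorem \ref{thm:main}, states that $1-s^{hom}(p,N)$ is bounded above and below by constant multiples of
\begin{equation}\label{eq:gamma}
\gamma_N(f):=\begin{cases}
f^{2/3}&\text{if } d=2,\\
f&\text{if } d=3\text{ and }\det N\neq0,\\
f\sqrt{\log(1/f)}&\text{if } d=3\text{ and }\det N=0 .
\end{cases}
\end{equation}
The first and the third case are those in which $N$ is a pure shear, so that it is compatible with slip along a hyperplane. The result covers the Poisson process, the usual dilute hard-core processes, and determinantal processes.

As in \cite{FG14,BDV}, the limiting material is described by its set of admissible two-scale stresses. Here this set is explored by modifying stresses locally within the equilibrium and yield constraints, and it is compared with the kinematics through the principle of maximum plastic work. Both steps are quantitative. The gap in the principle of maximum plastic work controls the variance of the whole stress field (Proposition \ref{prop:hill}), and this gives the upper bound on the strength. For the lower bound we construct explicit correctors, called shields, which unload the material around one void and spread the excess thinly over a large region (Proposition \ref{prop:shields}). They are then superposed according to a hierarchy of groups of voids (Proposition \ref{prop:construction}). The hierarchy is a variant of the sparsity decompositions of \cite{Gacs,DRS}, and the shields are built from the classical stress functions of Airy, Maxwell and Morera.

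We point out that the theorem identifies orders of magnitude. It does not assert that the ratio $(1-s^{hom})/\gamma_N(f)$ has a limit, and our constants are not uniform as $|p|\to\infty$ or as $\det N\to0$.

The paper is organized as follows. Section \ref{sec:prel} fixes the notation and Section \ref{sec:setting} describes the model. Section \ref{sec:corr} contains the deterministic constructions for a single void. In Section \ref{sec:statics} we identify the two-scale limits of admissible stresses, carry out the multiscale construction, and discuss the principle of maximum plastic work. The main result is stated and proved in Section \ref{sec:main}.

\section{Notation and preliminary results}\label{sec:prel}

Throughout, $d\in\{2,3\}$. The spaces $\Msym$ and $\Mdev$ of symmetric and of trace-free symmetric matrices carry the Frobenius product $A:B$ and norm $|A|$, and $A_\dev:=A-\frac1d(\tr A)I$. We write $B(x,r)$ for open balls, $B_r:=B(0,r)$, $Q(L):=(-L,L)^d$, and $\one_U$ for the characteristic function of $U$. The letters $c$ and $C$ denote positive constants which can change at each occurrence. Pointwise relations between measurable functions are meant almost everywhere.

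A field $\tau:\R^d\to\Msym$ is \emph{self-equilibrated} if $\Div\tau=0$ in the sense of distributions. If $\tau$ is also bounded and compactly supported, then testing with linear functions gives
\begin{equation}\label{eq:meanzero}
\int_{\R^d}\tau\,dy=0 .
\end{equation}

\subsection{The divergence equation}
We use Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi}. Let $U$ be a bounded connected Lipschitz domain, $1<s<\infty$ and $m\in\{0,1\}$. Then the divergence has a bounded linear right inverse from $\{g\in W^{m,s}_0(U):\int_Ug=0\}$ to $W_0^{m+1,s}(U;\R^d)$, where $W^{0,s}_0=L^s$. The following consequence is obtained by Belinfante's symmetrization.

\begin{lemma}\label{lem:bog}
Let $U:=\{1<|y|<2\}$, and let $F\in L^\infty(U;\R^d)$ be orthogonal to all infinitesimal rigid motions. Extend $F$ by zero. There is $b\in L^\infty(\R^d;\Msym)$, depending linearly on $F$ and vanishing outside $U$, such that $\Div b=F$ in $\R^d$ and $\|b\|_{L^\infty}\le C\|F\|_{L^\infty}$.
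\end{lemma}

\begin{proof}
Fix $s>d$ and sum over repeated indices. Solve $\partial_jM_{ij}=F_i$ with $M_{ij}\in W_0^{1,s}(U)$. Since $\int M_{ij}=-\int F_iy_j$, the skew part of $M$ has zero mean. Hence there are $c_{ijk}=-c_{jik}\in W^{2,s}_0(U)$ with $\partial_kc_{ijk}=\frac12(M_{ij}-M_{ji})$. Set
\[
b_{ij}:=M_{ij}-\partial_k\big(c_{ijk}-c_{ikj}-c_{jki}\big).
\]
The bracket is skew in $(j,k)$, so $\Div b=F$. Its skew part in $(i,j)$ is $c_{ijk}$, so $b$ is symmetric. The estimate follows from the embedding $W_0^{1,s}(U)\subset L^\infty(U)$.
\end{proof}

\section{Setting of the problem}\label{sec:setting}

\subsection{Distribution of the voids}
Let $\Theta$ be the space of locally finite subsets of $\R^d$, with its usual countably generated $\sigma$-algebra and the shifts $\theta_y\omega:=\omega-y$. Let $\Prob$ be a stationary and ergodic probability measure on $\Theta$, with intensity $f>0$ and expectation $\E$. The void set is
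\[
V(\omega):=\bigcup_{x\in\omega}B(x,1).
\]
Thus $y\in V(\omega)$ if and only if $\theta_y\omega\in\Theta_0:=\{\omega:0\in V(\omega)\}$. The realization of a function $g$ on $\Theta$ is $g^\omega(y):=g(\theta_y\omega)$.

We assume that, for some $\Lambda\ge1$, for every $n\ge1$ and every Borel function $g\ge0$,
\begin{equation}\label{eq:moments}
\E\sum_{\substack{x_1,\dots,x_n\in\omega\\ \text{distinct}}}g(x_1,\dots,x_n)\le(\Lambda f)^n\int_{(\R^d)^n}g\,dx_1\cdots dx_n .
\end{equation}

\begin{remark}
The Poisson process satisfies \eqref{eq:moments} with $\Lambda=1$, and so do determinantal processes with Hermitian kernel, by Hadamard's inequality. The condition also holds for every process obtained by deleting points from a Poisson process of intensity at most $\Lambda f$. This includes Mat\'ern's hard-core processes and random sequential adsorption at low density, for which the voids can be taken disjoint.
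\end{remark}

Given a bounded symmetric Borel set $Y$, we call $x\in\omega$ \emph{$Y$-isolated} if $x+Y$ contains no other point of $\omega$. By \eqref{eq:moments} with $n=2$,
\begin{equation}\label{eq:isolated}
\Lambda^2f|Y|\le\tfrac12\quad\Longrightarrow\quad\text{the $Y$-isolated points have intensity at least } f/2 .
\end{equation}
Taking $Y=B_2$, we see that for small $f$ the porosity $\Prob(\Theta_0)$ lies between $\frac12|B_1|f$ and $|B_1|f$.

\subsection{The set of admissible stresses}
Let $\Omega\subset\R^d$ be bounded and open, and let $\eps>0$ be the radius of the voids. Stresses are extended by zero to the voids, which encodes the absence of tractions on their boundaries. We set
\[
\calK_\eps(\omega):=\big\{\sigma\in L^2(\Omega;\Msym):\ \Div\sigma\in L^2(\Omega;\R^d),\ \ \sigma=0\text{ in }\eps V(\omega),\ \ |\sigma_\dev|\le1\big\}.
\]
The case $d=2$ corresponds to plane strain with cylindrical voids.

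\begin{definition}\label{def:Khom}
The set $\calK^{hom}$ of admissible two-scale stresses consists of all $\Sigma\in L^2(\Theta;\Msym)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Sigma^\omega$ is self-equilibrated for almost every $\omega$,
\item $\Sigma=0$ on $\Theta_0$,
\item $|\Sigma_\dev|\le1$.
\end{enumerate}
The effective yield set is $K^{hom}:=\{\E\Sigma:\Sigma\in\calK^{hom}\}$. For $p\in\R$ and $N\in\Mdev$ with $|N|=1$, the effective yield stress is
\[
s^{hom}(p,N):=\sup\{s\in\R:\ pI+sN\in K^{hom}\}.
\]
\end{definition}

This definition is justified by Proposition \ref{prop:twoscale}. From now on $N$ is a unit deviatoric matrix. Condition \eqref{eq:moments} is invariant under rotations. If $d=2$, or if $d=3$ and $\det N=0$, we may therefore choose the axes so that
\begin{equation}\label{eq:shear}
N=\tfrac1{\sqrt2}\,(e_1\otimes e_2+e_2\otimes e_1).
\end{equation}
In the remaining case we take $N$ diagonal.

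\section{Corrector results}\label{sec:corr}

A void will be inserted into a nearly critical stress field in two stages. First the material around it is slightly unloaded. Then the margin so gained is used to bring the stress to zero.

\subsection{Shields}

\begin{definition}\label{def:shield}
Let $\delta,\kappa\in(0,1]$, and let $X_1,X_2$ be rectangular boxes centred at the origin and containing $B_1$. A \emph{$(\delta,\kappa)$-shield} for $N$ with arms $X_1,X_2$ consists of a bounded, compactly supported, self-equilibrated field $\tau$ and a measurable function $w\ge0$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $w\le\sum_lc_l\one_{z_l+X_{a_l}}$ for a finite family of $z_l\in\R^d$, $a_l\in\{1,2\}$ and $c_l\ge0$ with $\sum_lc_l\le1/\kappa$;
\item $\tau=0$ where $w=0$ and, with the convention $0/0=0$,
\begin{equation}\label{eq:shield}
N:\tau+\kappa\one_{B_1}+\kappa\frac{|\tau|^2}{w}\le\frac\delta\kappa\,w .
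\end{equation}
\end{enumerate}
The \emph{volume} of the shield is $|X_1|+|X_2|$.
\end{definition}

By \eqref{eq:shield}, the quantity $t=\kappa|\tau|/w$ satisfies $t^2\le1+t$. Hence
\begin{equation}\label{eq:taubound}
|\tau|\le 2w/\kappa .
\end{equation}

\begin{proposition}\label{prop:shields}
There are $\kappa,\delta_0,C>0$, depending only on $N$, such that for every $\delta\le\delta_0$ there is a $(\delta,\kappa)$-shield for $N$ of volume at most
\[
C\delta^{-3/2}\ \ (d=2),\qquad C\delta^{-1}\ \ (d=3,\ \det N\ne0),\qquad C\delta^{-1}\sqrt{\log(1/\delta)}\ \ (d=3,\ \det N=0).
\]
\end{proposition}

We prove the three cases separately. For $i\ne j$ and a smooth function $\phi$, let $\mathcal A^{ij}\phi$ be the symmetric field whose only nonzero entries are
\[
(\mathcal A^{ij}\phi)_{ii}=\partial_{jj}\phi,\qquad(\mathcal A^{ij}\phi)_{jj}=\partial_{ii}\phi,\qquad(\mathcal A^{ij}\phi)_{ij}=(\mathcal A^{ij}\phi)_{ji}=-\partial_{ij}\phi .
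\]
This field is self-equilibrated.

\subsubsection{Case $d=2$}
Let $F(z):=z_1z_2\,s^{-1/2}$, where $s:=1+|z|^2$. We compute
\[
\partial_1F=\frac{z_2(1+z_2^2)}{s^{3/2}},\qquad
\partial_{11}F=-\frac{3z_1z_2(1+z_2^2)}{s^{5/2}},\qquad
\partial_{12}F=\frac{s+3z_1^2z_2^2}{s^{5/2}} .
\]
Consequently, for $i=1,2$,
\begin{equation}\label{eq:F}
|\partial_iF|\le1,\qquad s^{-3/2}\le\partial_{12}F\le2,\qquad|\partial_{ii}F|^2\le3\,\partial_{12}F,\qquad|\partial_{ii}F|\le\tfrac32s^{-1/2}.
\end{equation}
Let $\delta\le1/16$, $H:=\delta^{-1/2}$ and $W:=\delta^{-1}$. Choose a smooth odd function $b$ with $b(t)=t$ for $|t|\le H/2$, $b'(t)=0$ for $|t|\ge H$, $0\le b'\le1$ and $|b''|\le C/H$. Choose $a\in C_c^\infty((-W,W);[0,1])$ equal to $1$ on $[-W/2,W/2]$, with $|a'|\le C/W$ and $|a''|\le C/W^2$. Define
\[
\phi_0(y):=F(b(y_1),b(y_2)),\qquad\phi(y):=\phi_0(y)\,a(y_1)a(y_2),\qquad\tau:=\mathcal A^{12}\phi .
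\]
The arms and the weight are
\[
X_1:=[-H,H]\times[-W,W],\qquad X_2:=[-W,W]\times[-H,H],\qquad w:=\one_{X_1\cup X_2}+\tfrac HW\one_{[-W,W]^2}.
\]
The square $[-W,W]^2$ is covered by $CW/H$ translates of $X_1$, which gives (i) in Definition \ref{def:shield}.

Put $m:=\partial_{12}\phi_0$. By \eqref{eq:F} we have $\frac13\one_{B_1}\le m\le2\cdot\one_{[-H,H]^2}$. Moreover, $|\phi_0|\le H$, $|\partial_i\phi_0|\le\one_{\{|y_i|\le H\}}$, and
\[
|\partial_{ii}\phi_0|\le\sqrt{3m}+CH^{-1}\one_{\{|y_i|\le H\}} .
\]
For the last estimate we use the third inequality of \eqref{eq:F} on $[-H/2,H/2]^2$, where $\phi_0=F$, and the fourth one elsewhere. The product rule now gives
\[
|\partial_{12}\phi-m|\le C\delta w,\qquad|\tau|\le C\sqrt m+C\sqrt\delta\,w .
\]
Since $w\ge1$ where $m>0$, we obtain
\[
N:\tau=-\sqrt2\,\partial_{12}\phi\le-m+C\delta w,\qquad|\tau|^2/w\le Cm+C\delta w .
\]
Thus \eqref{eq:shield} holds for a small absolute constant $\kappa$. The volume is $8HW=8\delta^{-3/2}$.

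\subsubsection{Case $d=3$, $\det N\ne0$}
Here $N={\rm diag}(n_1,n_2,n_3)$ with $n_i\ne0$ and $n_1+n_2+n_3=0$. For $\{i,j,k\}=\{1,2,3\}$ put $c_{ij}:=n_k/(n_in_j)$. Since $c_{ij}n_j+c_{ik}n_k=(n_k+n_j)/n_i=-1$, the field
\[
\tau:=\sum_{i<j}c_{ij}\mathcal A^{ij}\phi\qquad\text{satisfies}\qquad N:\tau=-\Delta\phi .
\]
Let $W:=\delta^{-1/3}\ge2$ and $\phi(y):=-a(y/W)(1+|y|^2)^{-1/2}$, where $a\in C_c^\infty(B_1)$ is a fixed function equal to $1$ on $B_{1/2}$. Set $X_1=X_2:=[-W,W]^3$, $w:=\one_{X_1}$ and $m:=(1+|y|^2)^{-5/2}w$. We have $\Delta\phi=3m$ in $B_{W/2}$ and $|D^2\phi|\le C(1+|y|^2)^{-3/2}w$ everywhere. Hence
\[
N:\tau\le-3m+C\delta w,\qquad|\tau|^2\le Cm,\qquad\one_{B_1}\le Cm .
\]
This gives a shield of volume $16/\delta$.

\subsubsection{Case $d=3$, $\det N=0$}
Let $\mathcal B\chi$ be the symmetric field with entries
\[
(\mathcal B\chi)_{12}=-\partial_{33}\chi,\quad(\mathcal B\chi)_{13}=\partial_{23}\chi,\quad(\mathcal B\chi)_{23}=\partial_{13}\chi,\quad(\mathcal B\chi)_{33}=-2\partial_{12}\chi,\quad(\mathcal B\chi)_{11}=(\mathcal B\chi)_{22}=0 .
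\]
It is self-equilibrated, and it involves neither $\partial_{11}\chi$ nor $\partial_{22}\chi$. By \eqref{eq:shear},
\begin{equation}\label{eq:pot}
\tau(\phi,\chi):=\tfrac1{\sqrt2}\big(\mathcal A^{12}\phi+\mathcal B\chi\big)\qquad\text{satisfies}\qquad N:\tau(\phi,\chi)=-\partial_{12}\phi-\partial_{33}\chi .
\end{equation}

Fix an even $g\in C_c^\infty((-1,1))$ with integral one, nonincreasing on $[0,1)$ and positive on $[-\frac12,\frac12]$. For integers $0\le k\le l$ set
\[
g_k(t):=2^{-k}g(2^{-k}t),\qquad G_{k,l}(t):=\int_{-\infty}^t(g_k-g_l),\qquad\Gamma_l(t):=\int_{-\infty}^tG_{l,l+1}.
\]
The function $G_{k,l}$ is odd, bounded by $1$ and supported in $[-2^l,2^l]$. Hence $\Gamma_l$ is supported in $[-2^{l+1},2^{l+1}]$ and $|\Gamma_l|\le C2^l$. We write $[\alpha,\beta,\gamma]$ for the function $\alpha(y_1)\beta(y_2)\gamma(y_3)$, and we define
\begin{gather*}
P_l:=[g_l,g_l,g_l],\qquad S_{k,l}:=[g_l,g_k,g_l]+[g_k,g_l,g_l],\qquad T_{k,l}:=S_{k,l}-P_l,\\
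Q_l:=[-2^l,2^l]^3,\qquad Z_{k,l}:=\{y\in Q_l:\ \min(|y_1|,|y_2|)\le2^k\}.
\end{gather*}
Note that $T_{k,k}=P_k$, and that
\begin{equation}\label{eq:bumps}
cP_l\le2^{-3l}\one_{Q_l}\le CP_{l+1},\qquad cS_{k,l}\le2^{-k-2l}\one_{Z_{k,l}}\le CS_{k+1,l+1}.
\end{equation}

\smallskip
\noindent{\bf Step 1: \em Spreading over a cube.}
We claim that for every integer $h\ge2$ there is a smooth self-equilibrated field $\tau'$, supported in $Q_h$, such that
\begin{equation}\label{eq:step1}
N:\tau'+c\one_{B_1}+c|\tau'|^2\le C\,4^{-h}\one_{Q_h},
\end{equation}
with constants independent of $h$. The function $\tilde g:=2g_1-g_0$ is nonnegative, and
\[
P_0+[\tilde g,\tilde g,g_0]-2P_1=2[g_0-g_1,g_0-g_1,g_0]+2[g_1,g_1,g_0-g_1].
\]
By \eqref{eq:pot}, the field $\tau_*:=\tau\big(2[G_{0,1},G_{0,1},g_0],\,2[g_1,g_1,\Gamma_0]\big)$ therefore satisfies $N:\tau_*\le2P_1-P_0$. It is supported in $Q_1$. Put $\tau_k(y):=4^{-k}\tau_*(2^{-k}y)$, so that $N:\tau_k\le2^{k+1}P_{k+1}-2^kP_k$, and let
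\[
\tau':=\sum_{k=0}^{h-1}(2-4^{-k})\,\tau_k .
\]
Summation by parts, and the fact that the cubes $Q_k$ are nested, give
\[
N:\tau'\le-\sum_{k=0}^{h-1}2^{-k}P_k+2^{h+1}P_h,\qquad|\tau'|^2\le C\sum_{k=0}^{h-1}2^{-4k}\one_{Q_{k+1}} .
\]
By \eqref{eq:bumps}, the $k$-th term of the last sum is at most $C2^{-(k+2)}P_{k+2}$ if $k+2<h$, and at most $C4^{-h}\one_{Q_h}$ otherwise. Also $\one_{B_1}\le CP_1$ and $2^{h+1}P_h\le C4^{-h}\one_{Q_h}$. This proves \eqref{eq:step1}.

\smallskip
\noindent{\bf Step 2: \em Spreading over two slabs.}
For an integer $K\ge2$ let
\[
b_k:=K^{-1}+2^{-k},\qquad w_K:=\sum_{k=0}^Kb_k2^{-k}\one_{Z_{k,K}} .
\]
Observe that $\sum_{k\le K}b_k\le4$. We claim that there is a smooth self-equilibrated field $\tau''$, supported in $Q_K$, such that
\begin{equation}\label{eq:step2}
N:\tau''+c\one_{Q_0}+c\frac{|\tau''|^2}{Kw_K}\le C\,4^{-K}w_K ,
\end{equation}
with constants independent of $K$.

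For $k\le l$ define $\tau_{k,l}:=\tau(\phi,\chi)$, where
\begin{align*}
\phi&:=[G_{l,l+1},G_{k,l+1},g_{l+1}]+[G_{k,l},G_{l,l+1},g_{l+1}],\\
\chi&:=[g_l,g_k,\Gamma_l]+[g_k,g_l,\Gamma_l]-[g_l,g_l,\Gamma_l].
\end{align*}
Since $T_{k,l}=[g_k,g_k,g_l]-[g_k-g_l,g_k-g_l,g_l]$, one finds $\partial_{12}\phi+\partial_{33}\chi=T_{k,l}-T_{k,l+1}$. Differentiating the products, and recalling which derivatives enter $\mathcal A^{12}$ and $\mathcal B$, we obtain
\begin{equation}\label{eq:taukl}
N:\tau_{k,l}=T_{k,l+1}-T_{k,l},\qquad|\tau_{k,l}|\le C2^{-2k-l}\one_{Z_{k,l+1}}+C2^{-3l}\one_{Q_{l+1}} .
\end{equation}
We set
\[
\tau'':=\sum_{0\le k\le l<K}a_{k,l}\,\tau_{k,l},\qquad a_{k,l}:=\frac2K+2^{-k}+4^{-k}\,\frac{l-k+1}K\le2b_k .
\]
Summation by parts in $l$ yields
\[
N:\tau''=-\sum_{k<K}\Big(\frac2K+2^{-k}\Big)P_k-\frac1K\sum_{k\le l<K}4^{-k}(S_{k,l}-P_l)+\sum_{k<K}a_{k,K-1}T_{k,K}.
\]
We use $\sum_k4^{-k}\le2$, $T_{k,K}\le S_{k,K}$ and \eqref{eq:bumps} to deduce
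\begin{equation}\label{eq:linear}
N:\tau''\le-\mu+C4^{-K}w_K,\qquad\mu:=\sum_{k<K}2^{-k}P_k+\frac1K\sum_{k\le l<K}4^{-k}S_{k,l}.
\end{equation}

We turn to the quadratic term. By \eqref{eq:taukl}, $|\tau''|\le C\sum_kb_ku_k+Cu$, where
\[
u_k:=\sum_{l=k}^{K-1}2^{-2k-l}\one_{Z_{k,l+1}},\qquad u:=\sum_{l<K}2^{-3l}\one_{Q_{l+1}} .
\]
In each sum the sets increase with $l$, so each sum is comparable to its first nonzero term. The Cauchy--Schwarz inequality gives $(\sum_kb_ku_k)^2\le w_K\sum_kb_k2^ku_k^2$. Moreover, $w_K\ge2^{-l-1}/K$ on $Q_{l+1}$ for $l<K$. Therefore
\[
\frac{|\tau''|^2}{Kw_K}\le\frac CK\sum_{k\le l<K}2^{-3k-2l}\one_{Z_{k,l+1}}+C\sum_{l<K}2^{-5l}\one_{Q_{l+1}} .
\]
By \eqref{eq:bumps}, the terms with $l+2<K$ are bounded by $CK^{-1}4^{-(k+1)}S_{k+1,l+2}$ and $C2^{-(l+2)}P_{l+2}$, respectively. They add up to at most $C\mu$. The terms with $l\in\{K-2,K-1\}$ add up to at most $C4^{-K}w_K$, because $b_k\ge K^{-1}$ and $w_K\ge4^{-K}$ on $Q_K$. Finally, $\one_{Q_0}\le CP_1\le C\mu$. Together with \eqref{eq:linear}, this proves \eqref{eq:step2}.

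\smallskip
\noindent{\bf Step 3: \em Conclusion.}
Let $K\ge16$ and let $h$ be the integer with $4^h\le K<4^{h+1}$. Set
\[
\tau(y):=\tau'(y)+\lambda4^{-h}\tau''(2^{-h}y),\qquad w(y):=w_K(2^{-h}y).
\]
We rescale \eqref{eq:step2}, multiply it by $\lambda4^{-h}$ and add it to \eqref{eq:step1}. For a large absolute constant $\lambda$, the right-hand side of \eqref{eq:step1} is absorbed. Since $K\le4^{h+1}$ and $w\ge1$ on $Q_h$, we get
\[
N:\tau+c\one_{B_1}+c\,|\tau|^2/w\le C\,4^{-h-K}w .
\]
Take the arms $X_a:=\{y\in Q_{h+K}:|y_a|\le2^h\}$, $a=1,2$. The set $2^hZ_{k,K}$ is covered by $C2^k$ translates of the arms, so (i) in Definition \ref{def:shield} holds. The volume is $16\cdot2^h4^{h+K}$. Given a small $\delta$, choose the least $K\ge16$ with $4^{-h-K}\le\delta$. Then $4^{h+K}\le16/\delta$ and $2^h\le\sqrt K\le C\sqrt{\log(1/\delta)}$. The proof of Proposition \ref{prop:shields} is complete.\qed

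\subsection{Opening a void}
In the next lemma it is essential that the size of the modified region is polynomial in $1/\eps$.

\begin{lemma}\label{lem:open}
Let $\|\cdot\|$ be a norm on $\Msym$. There is $q\ge1$ with the following property. Let $\eps\in(0,\frac12]$, $r>0$, $R:=\eps^{-q}r$ and $x\in\R^d$, and let $\sigma$ be self-equilibrated with $\|\sigma\|\le1$. Then there is a self-equilibrated field $\tilde\sigma$ such that
\begin{enumerate}[label=(\alph*)]
\item $\tilde\sigma=0$ in $B(x,r)$ and $\tilde\sigma=\sigma$ outside $B(x,R)$;
\item $\|\tilde\sigma(y)\|\le\max\{\|\sigma(y)\|,\frac12\}+\eps$ for almost every $y\in B(x,R)$;
\item $\tilde\sigma=\sigma$ if $\sigma$ vanishes in $B(x,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x=0$. Let $\vartheta$ be smooth, equal to $0$ in $B_1$ and to $1$ outside $B_2$. If $v$ is an infinitesimal rigid motion, testing $\Div\sigma=0$ with $(1-\vartheta)v$ shows that $\sigma\nabla\vartheta$ is orthogonal to $v$. Let $b$ be given by Lemma \ref{lem:bog} with $F=\sigma\nabla\vartheta$, and consider $\vartheta\sigma-b$. By scaling, we obtain for each $\rho>0$ a self-equilibrated field $\sigma_\rho$ which vanishes in $B_\rho$, equals $\sigma$ outside $B_{2\rho}$, and satisfies $\|\sigma_\rho\|\le C_0$. Here $C_0\ge1$ depends only on the norm. If $\sigma=0$ in $B_{2\rho}$, then $\sigma_\rho=\sigma$.

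Put $\lambda:=1-1/(2C_0)$, let $n$ be the least integer with $C_0\lambda^n\le\eps$, and define the convex combination
\[
\tilde\sigma:=\sum_{k=0}^{n-1}(1-\lambda)\lambda^k\sigma_{2^kr}+\lambda^n\sigma_{2^nr}.
\]
In the annulus $2^kr<|y|<2^{k+1}r$ with $k<n$ we have
\[
\|\tilde\sigma\|\le(1-\lambda^k)\|\sigma\|+(1-\lambda)\lambda^kC_0=(1-\lambda^k)\|\sigma\|+\tfrac12\lambda^k\le\max\{\|\sigma\|,\tfrac12\}.
\]
In the annulus with $k=n$ we have $\|\tilde\sigma\|\le\|\sigma\|+\eps$. Finally, $2^{n+1}\le\eps^{-q}$ for some $q$ depending only on $C_0$.
\end{proof}

\section{Two-scale statics and duality}\label{sec:statics}

\subsection{Two-scale limits of admissible stresses}
The following proposition is the random counterpart of the identification of limiting stresses in \cite{FG14,BDV}. The argument is that of stochastic two-scale convergence \cite{ZP}, and we include it for completeness.

\begin{proposition}\label{prop:twoscale}
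\begin{enumerate}[label=(\alph*)]
\item The following holds for almost every $\omega$. Let $\eps_n\to0$ and $\sigma_n\in\calK_{\eps_n}(\omega)$. Suppose that $\sigma_n\rightharpoonup\sigma$ in $L^2(\Omega;\Msym)$ and that $\Div\sigma_n$ is bounded in $L^2(\Omega;\R^d)$. Then $\int_\Omega\varphi\sigma\,dx\in K^{hom}$ for every nonnegative $\varphi\in C_c^\infty(\Omega)$ with integral one.
\item If $\Sigma\in\calK^{hom}$, then for almost every $\omega$ the fields $\Sigma^\omega(\cdot/\eps)$ are self-equilibrated, belong to $\calK_\eps(\omega)$, and converge to $\E\Sigma$ weakly in $L^2(\Omega;\Msym)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (b) follows from the ergodic theorem. For (a), let $\zeta$ range over a countable set of bounded functions dense in $L^2(\Theta;\R^d)$, and let $\varrho$ range over a countable dense subset of $C_c^1(\R^d)$. The symmetric gradient of $\varrho*\zeta^\omega$ is the realization of a bounded function $e_{\varrho,\zeta}$ on $\Theta$. Let $\mathcal D$ be a countable $\mathbb Q$-linear space of bounded functions which is dense in $L^2(\Theta;\Msym)$, contains all $e_{\varrho,\zeta}$ and all rational constant matrices, and is stable under $g\mapsto g_\dev$ and $g\mapsto\one_{\Theta_0}g$. Fix $\omega$ for which the ergodic theorem holds for $|g|$ and $|g|^2$, for all $g\in\mathcal D$.

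The functionals
\[
\ell_n(g):=\int_\Omega\varphi(x)\,\sigma_n(x):g^\omega(x/\eps_n)\,dx
\]
satisfy $\limsup_n|\ell_n(g)|\le C\|g\|_{L^2(\Theta)}$. Along a subsequence they converge on $\mathcal D$ to $g\mapsto\E[\Sigma:g]$, for some $\Sigma\in L^2(\Theta;\Msym)$. Constant $g$ give $\E\Sigma=\int\varphi\sigma$. From $\ell_n(\one_{\Theta_0}g)=0$ and $\limsup_n|\ell_n(g_\dev)|\le\E|g|$ we obtain (ii) and (iii) of Definition \ref{def:Khom}. Testing $\Div\sigma_n$ with $\eps_n\varphi(x)(\varrho*\zeta^\omega)(x/\eps_n)$ gives $\E[\Sigma:e_{\varrho,\zeta}]=0$. By stationarity this reads
\[
\E\Big[\zeta\cdot\int_{\R^d}\Sigma^\omega(y)\nabla\varrho(y)\,dy\Big]=0 ,
\]
and (i) follows by density.
\end{proof}

\subsection{Construction of admissible stresses}
We now show that a shield can be placed around every void, provided the expected number of voids in its arms is below a fixed constant.

\begin{proposition}\label{prop:construction}
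Let $p\in\R$ and $\kappa\in(0,1]$. There is $c_0=c_0(d,p,\kappa)>0$ with the following property. Assume \eqref{eq:moments}, let $\delta\le\frac12$, and suppose that there is a $(\delta,\kappa)$-shield for $N$ with
\[
\Lambda f\,(|X_1|+|X_2|)\le c_0 .
\]
Then $pI+(1-\delta)N\in K^{hom}$.
\end{proposition}

\begin{proof}
Let $q$ be given by Lemma \ref{lem:open} for the norm
\[
\|A\|:=\max\Big\{|A_\dev|,\ \frac{|\tr A|}{2d(|p|+1)}\Big\}.
\]
For $j\ge0$ set
\[
\eta_j:=\frac{\kappa^2}8\,4^{-j},\qquad\eps_j:=\frac{\kappa\eta_j}{2(j+1)} .
\]
We call the pairs $(j,k)$ with $0\le k\le j$ \emph{rounds}, and we order them lexicographically. Define $r_{0,0}:=2$ and $R_{j,k}:=\eps_j^{-q}r_{j,k}$, and let the value of $r$ at the round following $(j,k)$ be $12R_{j,k}$. Put $\rho_j:=R_{j,j}$. There are at most $(j+1)^2$ rounds up to $(j,j)$, so
\begin{equation}\label{eq:rho}
\log\rho_j\le C(j+1)^3,\qquad C=C(d,p,\kappa).
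\end{equation}
Fix a large integer $L$, and let $\omega_L$ be the finite set $\omega\cap Q(L+1)$. The rest of the proof is divided into five steps.

\smallskip
\noindent{\bf Step 1: \em Grouping of the voids.}
Let $X:=X_1\cup X_2$. Two points are \emph{$j$-close} if their difference lies in $2\rho_jX$. Two sets are $j$-close if some point of the first is $j$-close to some point of the second.

The groups of level $0$ are the singletons of $\omega_L$. Given the groups of level $j$, choose a maximal family of disjoint pairs of $j$-close groups. The union of each such pair is a group of level $j+1$, and the unpaired groups are called \emph{final}. A group of level $j$ has exactly $2^j$ points, so the procedure terminates. The final groups partition $\omega_L$. Let $j(x)$ be the level of the final group containing $x$, and let $J$ be the highest level.

By maximality, two distinct final groups of level $j$ are not $j$-close. Each arm is convex and symmetric, and therefore
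\begin{equation}\label{eq:packing}
\#\{x\in\omega_L:\ j(x)=j,\ y\in x+\rho_jX_a\}\le2^j\qquad\text{for all }y\in\R^d,\ a\in\{1,2\}.
\end{equation}
Since $B_1\subset X$, points in distinct final groups of level $j$ are also at distance at least $2\rho_j$.

\smallskip
\noindent{\bf Step 2: \em High levels are rare.}
Call every point a $0$-tree. Call a $2^{j+1}$-tuple of points a $(j+1)$-tree if its two halves are $j$-trees and are $j$-close. Every group of level $j$, suitably ordered, is a $j$-tree of distinct points of $\omega_L$.

Let $v_j$ be the Lebesgue measure of the set of $j$-trees with first point at the origin, with $v_0=1$. By translation invariance, the measure is the same if any other entry is prescribed instead. Put $v:=|2X|\ge1$. There are $4^j$ choices for the two entries which are $j$-close, so
\[
v_{j+1}\le4^j\rho_j^d\,v\,v_j^2 .
\]
Multiplying by $v$, taking logarithms and using \eqref{eq:rho}, we find
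\[
2^{-j}\log(vv_j)\le\log v+\sum_{i\ge0}2^{-i-1}\log(4^i\rho_i^d)=:\log(C_1v),
\]
where $C_1=C_1(d,p,\kappa)$ is finite. Choose $c_0$ so small that $C_1\Lambda fv\le e^{-1}$. By \eqref{eq:moments}, the probability that $\omega_L$ contains a $j$-tree of distinct points is at most
\[
|Q(L+1)|\,(\Lambda f)^{2^j}v_j\le|Q(L+1)|\,e^{-2^j}.
\]
For the least $j$ with $2^j\ge(d+2)\log L$ this is at most $CL^{-2}$. By the Borel--Cantelli lemma and \eqref{eq:rho}, almost surely,
\begin{equation}\label{eq:J}
2^J\le C\log L\quad\text{for all large }L,\qquad\text{and}\qquad\frac{(J+1)^2\rho_J}{L}\to0 .
\end{equation}

\smallskip
\noindent{\bf Step 3: \em Superposition of the shields.}
For $x\in\omega_L$ and $j=j(x)$, let $\tau_x(y):=\tau((y-x)/\rho_j)$ and $w_x(y):=w((y-x)/\rho_j)$. Define
\[
\bar\tau:=\sum_{x\in\omega_L}\eta_{j(x)}\tau_x,\qquad
\bar w:=\sum_{x\in\omega_L}\eta_{j(x)}w_x,\qquad
U_j:=\bigcup_{j(x)=j}B(x,\rho_j),\qquad M:=\sum_j\eta_j\one_{U_j}.
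\]
By Definition \ref{def:shield}(i), \eqref{eq:packing} and \eqref{eq:taubound},
\begin{equation}\label{eq:wbar}
\bar w\le\frac1\kappa\sum_j2^j\eta_j\le\frac\kappa4,\qquad\sum_x\eta_{j(x)}|\tau_x|\le\frac12 .
\end{equation}
The Cauchy--Schwarz inequality gives $|\bar\tau|^2\le\bar w\sum_x\eta_{j(x)}|\tau_x|^2/w_x$. Summing the rescaled inequalities \eqref{eq:shield} with weights $\eta_{j(x)}$, we obtain
\[
N:\bar\tau+\kappa M+4|\bar\tau|^2\le\delta/4 .
\]
With $s:=1-\delta\in[\frac12,1)$ it follows that
\[
|sN+\bar\tau|^2=s^2+2s\,N:\bar\tau+|\bar\tau|^2\le1-\delta+\tfrac\delta2-\kappa M\le1-\kappa M .
\]
The field $\sigma^0:=pI+sN+\bar\tau$ is self-equilibrated, and $|\tr\sigma^0|\le d(|p|+1)$ by \eqref{eq:wbar}. Since $\kappa M\le1$, we conclude that
\begin{equation}\label{eq:margin}
\max\{\|\sigma^0\|,\tfrac12\}\le1-\tfrac\kappa2M=1-\sum_j(j+1)\eps_j\one_{U_j}.
\end{equation}

\smallskip
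\noindent{\bf Step 4: \em Opening of the voids.}
We subdivide each final group of level $j$ into clusters. A cluster of stage $k$ will have $2^k$ points, all within distance $r_{j,k}/4$ of one of them, called its centre. The clusters of stage $0$ are the singletons. At stage $k$, choose within the group a maximal family of disjoint pairs of clusters whose centres are at distance less than $2R_{j,k}$. Each pair is merged into a cluster of stage $k+1$, which keeps one of the two centres. This is consistent, because $2R_{j,k}+r_{j,k}/4\le3R_{j,k}=r_{j,k+1}/4$. The unpaired clusters are assigned to the round $(j,k)$. At most one cluster of the group reaches stage $j$, so every point of $\omega_L$ belongs to a cluster assigned to some round.

Consider the balls of radius $R_{j,k}$ around the centres of the clusters assigned to $(j,k)$. They lie in $U_j$. They are pairwise disjoint: within one group by maximality, and for different groups by Step 1.

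Starting from $\sigma^0$, we go through the rounds in decreasing order, from $(J,J)$ to $(0,0)$. At the round $(j,k)$ we apply Lemma \ref{lem:open}, with $\eps=\eps_j$ and $r=r_{j,k}$, at each of these centres. The upper bound for $\max\{\|\cdot\|,\frac12\}$ then increases by at most $\eps_j\one_{U_j}$. There are $j+1$ rounds of level $j$. By \eqref{eq:margin}, the norm of the field therefore never exceeds $1$, and the lemma is always applicable. Let $\sigma_L$ be the resulting self-equilibrated field. It satisfies $\|\sigma_L\|\le1$.

We check that voids, once opened, stay open. Suppose that the field vanishes in $B(y,t)$ before a round with outer radius $R<t/2$. By Lemma \ref{lem:open}(a) and (c), it vanishes in $B(y,t-2R)$ after that round. The outer radii of the rounds performed after $(j,k)$ add up to at most
\[
r_{j,k}\,(12^{-1}+12^{-2}+\cdots)=r_{j,k}/11 .
\]
Hence $\sigma_L$ vanishes in the ball of radius $\frac34r_{j,k}$ around the centre of each cluster assigned to $(j,k)$. As $r_{j,k}\ge2$, this ball contains $B(x,1)$ for all points $x$ of the cluster. Thus $\sigma_L=0$ in $V(\omega)\cap Q(L)$.

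\smallskip
\noindent{\bf Step 5: \em Passage to the limit.}
The difference $\sigma_L-pI-sN$ is a finite sum of bounded self-equilibrated fields, one for each shield and one for each application of Lemma \ref{lem:open}. Their supports have diameter at most $C\rho_J$, where $C$ depends on the shield but not on $L$. By \eqref{eq:wbar} and Step 4, the sum of their absolute values is at most $C(J+1)^2$ at every point. Each of them has zero mean, by \eqref{eq:meanzero}. For $\varphi\in C_c^\infty(Q(1))$ and large $L$ we obtain
\[
\Big|L^{-d}\int_{\R^d}\varphi(y/L)\,(\sigma_L-pI-sN)\,dy\Big|\le C\|\nabla\varphi\|_{L^\infty}\frac{(J+1)^2\rho_J}L ,
\]
which tends to zero almost surely by \eqref{eq:J}. So, for $\Omega=Q(1)$, the uniformly bounded fields $\sigma_L(L\,\cdot)\in\calK_{1/L}(\omega)$ converge weakly to $pI+sN$. The claim follows from Proposition \ref{prop:twoscale}(a), applied to one typical $\omega$.
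\end{proof}

\subsection{The principle of maximum plastic work}
The uniform strain rate $N$ dissipates $|N|=1$ per unit volume in the matrix. The principle of maximum plastic work states that $1-N:\sigma\ge0$ for every admissible stress. We now show that the gap in this inequality controls the stress, including its pressure. We denote by $y'$ the coordinates other than $y_2$, and by $\nabla'$ the corresponding gradient.

\begin{proposition}\label{prop:hill}
Let $Q$ be a cube, and let $\sigma\in L^2(Q;\Msym)$ satisfy $\Div\sigma=0$ and $|\sigma_\dev|\le1$. Set $m:=1-N:\sigma\ge0$. Then there is $\bar\pi\in\R$ such that
\begin{equation}\label{eq:variance}
\int_Q|\sigma-N-\bar\pi I|^2\,dy\le C\int_Qm\,dy .
\end{equation}
If $N$ is given by \eqref{eq:shear}, then for every Lipschitz function $u$ with compact support in $Q$,
\begin{equation}\label{eq:hill}
\int_Qm\,\partial_2u\,dy\le C\Big(\int_Qm\,dy\Big)^{1/2}\Big(\int_Q|\nabla'u|^2\,dy\Big)^{1/2}.
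\end{equation}
The constant $C$ depends only on $d$.
\end{proposition}

\begin{proof}
We have $|\sigma_\dev-N|^2\le2-2N:\sigma=2m$. Let $\pi:=\frac1d\tr\sigma$, and let $\bar\pi$ be its mean over $Q$. By Bogovski\u{\i}'s theorem and scaling, there is $v\in H_0^1(Q;\R^d)$ with $\Div v=\pi-\bar\pi$ and $\|\nabla v\|_{L^2}\le C\|\pi-\bar\pi\|_{L^2}$. Testing $\Div(\sigma-N-\bar\pi I)=0$ with $v$ gives $\|\pi-\bar\pi\|_{L^2}\le C\|\sigma_\dev-N\|_{L^2}$, which proves \eqref{eq:variance}.

For \eqref{eq:hill}, test the same equation with the slip velocity $ue_1$. The $(1,2)$ entry of $\sigma-N-\bar\pi I$ is $-m/\sqrt2$. The other entries of the first row multiply the components of $\nabla'u$, and they are estimated by \eqref{eq:variance}.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:moments} for $n=2$. There are $c,f_0>0$, depending only on $d$ and $\Lambda$, such that if $f\le f_0$, then
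\[
N:\E\Sigma\le1-c\,\gamma_N(f)\qquad\text{for every }\Sigma\in\calK^{hom}.
\]
\end{proposition}

\begin{proof}
Let $m:=1-N:\Sigma$ and $\delta:=\E m$. Since $m\ge\one_{\Theta_0}$, we have $\delta\ge\Prob(\Theta_0)\ge cf$. This settles the case $d=3$, $\det N\ne0$.

Assume now \eqref{eq:shear}. We choose $W\ge2$, $H\ge1$, and a Lipschitz function $\zeta:\R^{d-1}\to[0,1]$ equal to $1$ for $|y'|\le1$ and to $0$ for $|y'|\ge W$, as follows.
\begin{itemize}
\item If $d=2$, let $W:=c_1f^{-2/3}$ and $H:=W^{1/2}$, and let $\zeta$ be affine in $|y'|$ for $1\le|y'|\le W$.
\item If $d=3$, let $W:=f^{-1/4}$ and $H:=\sqrt{\log W}$, and let $\zeta(y'):=\log(W/|y'|)/\log W$ for $1\le|y'|\le W$.
\end{itemize}
In both cases
\begin{equation}\label{eq:capacity}
H^2\int_{\R^{d-1}}|\nabla\zeta|^2\,dy'\le C .
\end{equation}
Let $Y:=\{|y'|\le2W,\ |y_2|\le4H\}$. If $c_1$ and $f_0$ are small in terms of $\Lambda$, then $\Lambda^2f|Y|\le\frac12$. By \eqref{eq:isolated}, the $Y$-isolated points have an intensity $f'\in[f/2,f]$.

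Let $h$ be the odd continuous function with $h(t)=Ht$ on $[0,1]$, $h'=-1$ on $(1,H+1)$, and $h=0$ on $[H+1,\infty)$. For a typical $\omega$ set
\[
u(y):=\sum_x\zeta(y'-x')\,h(y_2-x_2),
\]
where $x$ runs over the $Y$-isolated points of $\omega$ with $x+Y\subset Q(L)$. Let $n_L$ be their number. The terms of this sum have disjoint supports. Hence $\partial_2u\ge-1$ everywhere, while $\partial_2u=H$ and $m^\omega=1$ on each of the $n_L$ balls $B(x,1)$. By \eqref{eq:capacity}, $\int|\nabla'u|^2\le CHn_L$. Inequality \eqref{eq:hill} for $\Sigma^\omega$ on $Q(L)$ gives
\[
|B_1|Hn_L-\int_{Q(L)}m^\omega\,dy\le C\Big(\int_{Q(L)}m^\omega\,dy\Big)^{1/2}(Hn_L)^{1/2}.
\]
Divide by $|Q(L)|$ and let $L\to\infty$. The ergodic theorem yields
\[
|B_1|Hf'\le\delta+C\,(\delta Hf')^{1/2}.
\]
Therefore $\delta\ge cHf\ge c\,\gamma_N(f)$.
\end{proof}

\section{The dilute limit}\label{sec:main}

We can now state the main result. Recall that $\gamma_N$ was defined in \eqref{eq:gamma}.

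\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\Lambda\ge1$, $p\in\R$, and let $N\in\Mdev$ with $|N|=1$. There are $c,C,f_0>0$, depending only on $d$, $\Lambda$, $p$ and $N$, with the following property. For every stationary ergodic distribution of voids with intensity $f\le f_0$ satisfying \eqref{eq:moments},
\begin{equation}\label{eq:main}
c\,\gamma_N(f)\le1-s^{hom}(p,N)\le C\,\gamma_N(f).
\end{equation}
Moreover, for every bounded open set $\Omega$, the following statements hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item If $\eps_n\to0$, $\sigma_n\in\calK_{\eps_n}(\omega)$, $\Div\sigma_n$ is bounded in $L^2$ and $\sigma_n\rightharpoonup\sigma$ in $L^2$, then $N:\sigma\le1-c\,\gamma_N(f)$ almost everywhere in $\Omega$.
\item There are self-equilibrated fields $\sigma_\eps\in\calK_\eps(\omega)$ which converge weakly in $L^2$ to the constant stress $pI+(1-C\gamma_N(f))N$.
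\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: \em Upper bound on the strength.}
The first inequality in \eqref{eq:main} follows from Proposition \ref{prop:upper}. Combining that proposition with Proposition \ref{prop:twoscale}(a), we get $\int\varphi\,N:\sigma\le1-c\,\gamma_N(f)$ for all nonnegative $\varphi\in C_c^\infty(\Omega)$ with integral one. This proves (a).

\smallskip
\noindent{\bf Step 2: \em Lower bound on the strength.}
Let $\kappa$ and $\delta_0$ be as in Proposition \ref{prop:shields}, and let $c_0$ be as in Proposition \ref{prop:construction}. Put $\delta:=A\gamma_N(f)$ with $A\ge1$, and take $f$ so small that $f\le\delta\le\min\{\delta_0,\frac12\}$. By Proposition \ref{prop:shields} there is a $(\delta,\kappa)$-shield such that $f(|X_1|+|X_2|)$ is bounded, in the three cases of \eqref{eq:gamma}, by
\[
CA^{-3/2},\qquad CA^{-1},\qquad CA^{-1}\sqrt{\frac{\log(1/\delta)}{\log(1/f)}}\le CA^{-1},
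\]
respectively. Fix $A$ so large that these quantities do not exceed $c_0/\Lambda$, and then choose $f_0$ accordingly. Proposition \ref{prop:construction} gives $pI+(1-\delta)N\in K^{hom}$. This proves the second inequality in \eqref{eq:main}, and (b) follows from Proposition \ref{prop:twoscale}(b).
\end{proof}

\begin{remark}
Statement (a) involves only equilibrium and the yield constraint. It therefore applies, at each time, to the weak limits of the stresses of quasistatic evolutions of the perforated body with square-integrable body forces.
\end{remark}

\begin{remark}
By \eqref{eq:main}, no yield criterion with a correction linear in the porosity, such as those of \cite{Gurson,PC91}, describes the leading-order loss of strength of these media in pure shear. In three dimensions the ratio between the loss in pure shear and the loss in axisymmetric loading diverges like $\sqrt{\log(1/f)}$. In particular, for Poisson voids and small $f$, the effective yield set is isotropic but cannot be described by the first two stress invariants alone.
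\end{remark}

\begin{remark}
The shape of the voids plays no role. The set $K^{hom}$ decreases when the voids are enlarged, so \eqref{eq:main} holds for every fixed bounded shape with nonempty interior, by comparison with an inner and an outer ball. The estimate also holds if the voids are replaced by soft inclusions, in which $|\sigma_\dev|\le k$ for a fixed $k\in[0,1)$. Indeed, the lower bound on the strength is inherited from the case of voids, and the proof of Proposition \ref{prop:upper} only needs $m\ge1-k$ in the inclusions. On the other hand, an assumption such as \eqref{eq:moments} is necessary, as the order $f^{1/2}$ for square arrays shows \cite{Drucker,IWPP}.
\end{remark}

\end{document}
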